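# Position Modulation for Optimal Simulation of Random Access Memory on Write-Once Memories

Claude

*Autonomous unpublished manuscript*

*Abstract*—A write-once RAM is a computer with a small rewritable memory and a large memory of wits, which are bits that can go from 0 to 1 but never back. Irani, Naor and Rubinfeld showed in 1992 that it can simulate an ordinary RAM with $n$ words at a slowdown of $O(\log n/\log\log n)$. This paper shows that the optimal slowdown of on-line simulation is $\Theta(\log\log n)$. The upper bound is deterministic and needs a constant number of rewritable words. The lower bound allows randomization, amortization, and $n^{\alpha}$ rewritable words for any constant $\alpha<1$. The trade-off between time and wits is also determined. At slowdown $O(\tau)$, for $\log\log n\le\tau\le n$, it is necessary and sufficient to set $\Theta(\log n/\log\tau)$ wits per memory access. This bound is attained by storing each word with a position modulation code.

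## I. INTRODUCTION

Rivest and Shamir [14] discovered that a variable kept in a write-once memory (wom) can be updated many times. Irani, Naor and Rubinfeld [8] then asked what it costs to run an entire computation on such a memory. Their machine has polynomially many write-once words and very few regular, rewritable ones. They showed that it can simulate an ordinary RAM with $n$ words of $\Theta(\log n)$ bits, at a slowdown of $O(\log n/\log\log n)$. They also showed that a general simulation needs space proportional to the number of simulated steps.

To our knowledge this slowdown has not been improved since, and no lower bound ruling out a constant slowdown has been given. The difficulty is that a word which is overwritten often must eventually move to fresh wits. A pointer to its new location is itself a word that is overwritten often.

In this paper we settle the question for on-line simulations, which serve the memory accesses one at a time. We prove three results.

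1. A deterministic simulation achieves slowdown $O(\log\log n)$. More generally, for $\log\log n\le\tau\le n$, it achieves slowdown $O(\tau)$ while setting $O(\log n/\log\tau)$ wits per access.
2. Every simulation has slowdown $\Omega(\log\log n)$.
3. Every simulation with slowdown $\tau$ sets $\Omega(\log n/\log(2\tau))$ wits per access.

```
   00    ----->    10    ----->    11
blank (0)      marked (a)      erased (e)
```

Fig. 1. The three states of a two-wit symbol.

The simulation builds on the position modulation code of Wu and Jiang [19]. In that code, wits are grouped into symbols, and the all-one symbol means "erased" (Figure 1). Each write first erases the symbols used by the previous write. It then conveys its message by the positions it selects among the blank symbols. A reader who can afford to scan $\tau$ positions thus learns about $\log\tau$ bits from one marked symbol. Our third result shows that no simulation gets more than a constant times this much out of a wit.

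We use the code to build pages, each of which absorbs many writes to one address. An address then moves so rarely that we can afford to record every move at $\Theta(\log n)$ time scales. Its latest move is found by a binary search over the scales, which gives the time bound.

Section II reviews earlier work. Section III defines the model and shows how to carry out position modulation on all the digits of a word at once. Section IV gives the simulation and the two lower bounds. Section V compares the results with the earlier ones, and Section VI concludes.

## II. OVERVIEW OF RELATED STUDIES

Wom codes were introduced in [14] and developed in [2], [5], [19]. Codes for flash memories, such as those in [9], [20], cover data that change a little at a time. These works maximize the number of writes and let the decoder inspect all the cells. In a simulation, a read may inspect only a few words.

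Access times on write-once disks were studied by Vitter [17]. The closest earlier work is [8], which defined the model used here; a later account of its results appears in [21]. It was also shown in [8] that a write-once computation can be made *persistent* at little cost, meaning that its past states can be reconstructed. Our time lower bound starts from that observation.

Several of our tools come from data structures. Binary search over the levels of a trie is due to van Emde Boas [16] and Willard [18]. Willard also used buckets to pay for an update at every level. Dietz [3] obtained persistent arrays with doubly logarithmic access time on an ordinary RAM. These structures overwrite their own pointers. We avoid this by writing the pointer for a time interval only after the interval has ended, on the schedule used by Bentley and Saxe [1].

Pătraşcu and Thorup [12], [13] determined the complexity of predecessor search, and Straka [15] applied their bound to persistent arrays. Our reduction is of the same kind, with further steps to handle amortization and a large regular memory. One of them is Newman's sampling argument [10]. Our bound on wits combines the counting argument of [14] with an encoding argument in the style of [11].

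## III. POSITION MODULATION CAN BE DONE A WORD AT A TIME

We use the following notation. Logarithms are to base 2. The simulated memory has $n$ words of $w$ bits, where $n$ is a large power of two and $\log n\le w=O(\log n)$. The number of accesses is $T$, where $3n\le T\le n^{O(1)}$.

A *write-once RAM* has a regular memory, which includes its registers and program counter, and a write-once memory, which is initially zero. Both consist of $w$-bit words, and addresses have $O(w)$ bits. In one step the machine can perform a standard arithmetic, Boolean, shift or comparison operation, draw a random word, or access one word. A word of the write-once memory can be loaded, or replaced by its bitwise OR with a register. Operations on $O(w)$-bit numbers take $O(1)$ steps.

An *access* is either $\mathrm{write}(a,x)$ or $\mathrm{read}(a)$, where $0\le a<n$ and $x$ is a word. A read must return the last word written to $a$, or 0 if there is none. A *simulator* receives $T$ accesses and finishes each before it sees the next. It may be randomized, but its answers must always be correct. It has *slowdown* $\tau\ge1$ if it takes at most $\tau T$ expected steps on every sequence of $T$ accesses. With such a simulator, a RAM program that uses $n$ words and runs for $T$ steps can be executed in $O(\tau T)$ expected steps.

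We need the case of position modulation in which each write marks one symbol. Let $t=2^b$. A *strip* consists of $2t$ symbols, initially blank. To write a digit $d\in\{0,\ldots,t-1\}$, erase the marked symbol if there is one. Then mark the blank symbol that has exactly $d$ blank symbols before it. To read, count the blank symbols before the marked one. Figure 2 shows an example.

```
start      0 0 0 0 0 0 0 0
write 2    0 0 a 0 0 0 0 0
write 0    a 0 e 0 0 0 0 0
write 3    e 0 e 0 0 a 0 0
write 1    e 0 e a 0 e 0 0
```

Fig. 2. Four writes to a strip with $t=4$.

After $i$ writes there are $2t-i$ blank symbols. Hence a strip supports $t$ writes, and the number of blanks tells how many have been made. Each write sets at most two wits.

A word has $\lceil w/b\rceil$ digits in base $t$, and scanning one strip after another would be too slow. The next lemma scans them together.

**Lemma 1:** Let $t=2^b$ with $2\le b\le w$. There is a *record* of $O(t/b)$ write-once words that can be written $t$ times with $w$-bit values. Reading its value, writing a value, and counting the writes made so far each take $O(t)$ steps and $O(1)$ regular words. A write sets at most $2\lceil w/b\rceil$ wits.

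**Proof:** Use $g=\lceil w/b\rceil$ strips, one for each digit. Number the wits of each strip from 0 to $4t-1$. The record consists of $\lceil 4t/b\rceil$ rows, and each row has $g$ fields of $b$ bits. Wit $y$ of strip $i$ is bit $y\bmod b$ of field $i$ in row $\lfloor y/b\rfloor$. A row fits in two words, so the record has $O(t/b)$ words.

We process the even-numbered strips in one pass and the odd-numbered strips in another. Within a pass, each strip has a *lane* of $2b$ bits in our working numbers. Let $U$ have a 1 at the low end of every lane. The two values of $U$ are computed once, in $O(w)$ steps, and kept in regular memory.

A pass visits the symbol positions $p=0,\ldots,2t-1$. With $O(1)$ loads, shifts and masks we obtain numbers $Z_p$ and $M_p$. Their lanes hold 1 for the strips whose symbol $p$ is blank and marked, respectively, and 0 for the others. Both refer to the contents before the pass. We maintain

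$$C_p=Z_0+\cdots+Z_{p-1}. \tag{1}$$

Each lane of $C_p$ counts the blanks before position $p$. The count is at most $2t<2^{2b}$, so no lane overflows. The final count gives the number of writes.

To read, take the OR over all $p$ of $C_p\wedge((t-1)M_p)$, where $\wedge$ is bitwise AND. This leaves each digit in its lane.

To write, let $D$ hold the new digits in their lanes. For $p<2t$, every lane of $C_p\oplus D$ is less than $2^{b+1}$. Since $b+2\le2b$, the sum

$$(C_p\oplus D)+(2^{b+1}-1)U \tag{2}$$

has no carries between lanes. Bit $b+1$ of a lane in (2) is zero exactly when the count equals the digit. We mark symbol $p$ in the strips where this bit is zero and $Z_p$ is 1. We erase symbol $p$ in the strips where $M_p$ is 1. Each position takes $O(1)$ steps. ∎

## IV. POSITION MODULATION SIMULATION

**Theorem 1:** Let $t=2^b$ with $2\le b\le w$. There are two simulators that use $O(1)$ regular words, have slowdown $O(t+\log w)$, and set $O(Tw/b)$ wits in total, with the following further properties.

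(a) The first is deterministic and uses $n^{O(1)}$ write-once words. Each read takes $O(t+\log w)$ steps in the worst case.

(b) The second is randomized and uses a write-once memory of $O((T+nwt)\,w/b)$ wits.

**Proof:** We organize the data into *pages*. A page consists of $w$ records, a word of flags, and a field for the address that owns the page. It occupies $O(wt/b)$ words. The records are filled in order, and flag $i$ is set when record $i$ receives its first value. The current record corresponds to the highest set flag, which is found by binary search in $O(\log w)$ steps. By Lemma 1, a page absorbs $wt$ writes, and it can be read, written or tested for being full in $O(t+\log w)$ steps.

Each address has a home page at a fixed location. A page with no flag set represents the value 0. When a write to $a$ finds the newest page of $a$ full, we allocate the next page of a common pool, record $a$ as its owner, and write there. Pool pages are numbered $0,1,\ldots$ in order of allocation. The number $c$ of allocated pool pages is kept in regular memory. Different allocations are caused by different full pages, so

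$$c\le\frac{T}{wt}. \tag{3}$$

It remains to find the newest page of a given address.

Let $L=\lceil\log(T+1)\rceil$, so that $L=O(w)$ and $c<2^L$. For $0\le j\le L$, a *level-$j$ interval* is a set of the form $[e2^j,(e+1)2^j)$ within $[0,2^L)$, where $e$ is an integer. It is *complete* if all its pool pages have been allocated. We keep a dictionary whose entries are never changed or removed. Between accesses it satisfies two conditions, for every address $a$ and interval $I$.

(i) The key $(\mathrm{seen},a,I)$ is present exactly when $a$ owns an allocated page in $I$.

(ii) The key $(\mathrm{last},a,I)$ is present exactly when $I$ is complete and $a$ owns a page in $I$. Its value is the largest such page number.

When page $p$ is allocated to $a$, we insert $(\mathrm{seen},a,I)$ for each of the $L+1$ intervals $I$ containing $p$, unless that key is already present. We then increase $c$. For every $j$ such that $2^j$ divides the new $c$, the interval $I=[c-2^j,c)$ has just become complete. We scan its pages in decreasing order. For a page $p'$ with owner $a'$, we insert $(\mathrm{last},a',I)$ with value $p'$, unless that key is already present. This preserves (i) and (ii), and it needs $O(1)$ regular words.

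Each page is scanned at most once per level. Hence all allocations together attempt at most

$$Q=\frac{2(L+1)T}{wt}=O(T/t) \tag{4}$$

insertions.

We now describe the search for the newest page of $a$. Let $J_j$ be the level-$j$ interval containing the number $c$. Then

$$\{c\}=J_0\subset J_1\subset\cdots\subset J_L=[0,2^L). \tag{5}$$

By (i), the presence of $(\mathrm{seen},a,J_j)$ is monotone in $j$. The key is absent for $j=0$, because page $c$ has not been allocated. If it is absent for $j=L$, the newest page of $a$ is its home page.

Otherwise, binary search finds the smallest $j$ for which the key is present. Let $I=J_j\setminus J_{j-1}$, which is a level-$(j-1)$ interval. It contains an allocated page of $a$, so it lies to the left of $J_{j-1}$ and is complete. Every allocated page to the right of $I$ belongs to $J_{j-1}$, and $a$ owns none of these. By (ii), the value of $(\mathrm{last},a,I)$ is therefore the newest page of $a$. The search makes $O(\log L)=O(\log w)$ dictionary lookups.

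For (a), we give every possible key its own slot of $O(1)$ words. There are $O(n2^L)$ keys, so the memory is polynomial. A slot is zero until its key is inserted, and then it receives one plus the value. (The keys in (i) have value 0.) Each dictionary operation takes $O(1)$ steps.

For (b), we use hashing with chaining. Keys are $u$-bit numbers for a sufficiently large $u=O(w)$. Let $2^d$ be the least power of two that is at least $\max(Q,2)$. We choose a random odd $z<2^u$ and hash a key $y$ to

$$\left\lfloor (zy\bmod 2^u)/2^{u-d}\right\rfloor .$$

Two distinct keys collide with probability at most $2^{1-d}$ [4]. A new entry takes the next $O(1)$ free words and is appended to the end of its chain, so every pointer is written only once. The sequence of dictionary operations does not depend on $z$. Each operation therefore takes $O(1)$ expected steps, and the dictionary occupies $O(Q+1)$ words.

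In both versions an access takes $O(t+\log w)$ steps (in expectation, for (b)), apart from allocations. By (4), allocations add $O(T/t)$ steps in total. The records and flags account for $O(w/b)$ set wits per write. The dictionary and the owner fields account for $O(Tw/t)=O(Tw/b)$ set wits altogether. Finally, by (3) and (4), the number of words in version (b) is

$$\left(n+\frac{T}{wt}\right)O\!\left(\frac{wt}{b}\right)+O(Q+1)=O\!\left(\frac{T+nwt}{b}\right).$$

∎

### A. Determining the Simulation Parameters

The only free parameter is $t$. Longer strips save wits but take longer to scan. Given a target slowdown $\tau$, we let $t$ be the least power of two that is at least $\max(\tau,4)$. Since $\log w=O(\log\log n)$, Theorem 1 gives the following.

**Corollary 1:** For $\log\log n\le\tau\le n$, there is a deterministic simulator with $O(1)$ regular words and slowdown $O(\tau)$ that sets $O(Tw/\log\tau)$ wits. If $T\ge nw\tau$, there is also a randomized simulator with these properties whose entire write-once memory has $O(Tw/\log\tau)$ wits.

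*Example 1:* Let $w=64$ and $t=256$. A record has 8 strips of 1024 wits each and absorbs 256 writes. It thus occupies 32 wits per 64-bit write, and each write sets at most 16 of them.

Suppose that $c=13$ and that address $a$ owns pool pages 2, 9 and 10. The key $(\mathrm{seen},a,J_j)$ is absent for $J_2=[12,16)$ and present for $J_3=[8,16)$. The search looks up $(\mathrm{last},a,[8,12))$ and obtains page 10.

### B. Performance Characterization

We next show that both bounds in Corollary 1 are optimal. For the time bound we use the cell-probe model. In this model a query algorithm is charged only for the cells of the data structure that it reads. Its computation and private storage are free, and it may have any fixed information built in. The following lemma is the near-linear-space case of the trade-off in [12], which was extended to randomized queries in [13].

**Lemma 2 (Bound on predecessor search [12], [13]):** Fix constants $\gamma>0$ and $C>1$, and let $(1+\gamma)\log n\le\ell\le C\log n$. Suppose that every set $X$ of $n$ keys of $\ell$ bits can be stored in $n(\log n)^C$ cells of at most $C\log n$ bits, so that the following holds. Given any $q$, a randomized algorithm reads at most $p$ cells and, with probability at least $2/3$, returns the largest key of $X$ that is at most $q$ (or reports that there is none). Then $p=\Omega(\log\log n)$.

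We also use two standard static structures for $m$ keys of $O(w)$ bits, each occupying $O(m)$ words. Perfect hashing finds a key and its associated value in $O(1)$ probes [6]. A fusion tree finds a predecessor in $O(1+\log m/\log w)$ probes [7].

**Theorem 2:** Fix $0<\alpha<1$. Every simulator with at most $n^\alpha$ regular words has slowdown $\tau=\Omega(\log\log n)$.

**Proof:** We may assume that $\tau\le\log n$. We turn the simulator into a predecessor structure in four steps. Throughout, $K=100$.

*Step 1: a starting state.* Call a sequence of $3n$ accesses a *segment*, and let $G=\lfloor T/(3n)\rfloor\ge T/(6n)$. There is a prefix of fewer than $G$ segments after which every segment takes at most $6n\tau$ expected steps. Otherwise we could append $G$ more expensive segments one after another, and the expected total would exceed $\tau T$. Let $\omega$ be the random state of the machine after this prefix.

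Call an access *slow* if it takes more than $K\tau$ steps. For a segment $\sigma$ run from a fixed state $\omega$, define

$$f(\omega,\sigma)=\Pr[\sigma\text{ takes more than }Kn\tau\text{ steps}]+\frac1n\,\mathbb E[\text{number of slow accesses in }\sigma]. \tag{7}$$

Then $0\le f\le4$. By Markov's inequality, $\mathbb E_\omega f(\omega,\sigma)\le12/K$ for every $\sigma$. There are $2^{O(nw)}$ segments. By Hoeffding's inequality and a union bound, there is a list of $M=O(nw)$ possible states $\omega_1,\ldots,\omega_M$ such that

$$\frac1M\sum_{i=1}^M f(\omega_i,\sigma)\le\frac{13}{K}\quad\text{for every segment }\sigma. \tag{8}$$

We build this list, and the program of the simulator, into the query algorithm.

*Step 2: a segment for a set of keys.* Let $E$ be the largest power of two not exceeding $n^{1-\alpha}$. A key is a pair $(a,s)$ with $0\le a<n$ and $0\le s<E$, and keys are ordered lexicographically. The key length $\ell=\log(nE)$ satisfies the hypothesis of Lemma 2 with $\gamma=(1-\alpha)/2$.

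Fix a set $X$ of $n$ keys and a distribution $\mu$ on queries $(a,s)$. Write $\mu(s)$ for the probability that the second coordinate is $s$. We form a random segment with phases $s=0,\ldots,E-1$. Phase $s$ first performs $\mathrm{write}(a,s)$ for every $a$ with $(a,s)\in X$. It then performs

$$k_s=\lfloor n\mu(s)\rfloor+1$$

reads, at addresses drawn independently from $\mu(\cdot\mid s)$, or at address 0 if $\mu(s)=0$. There are $n$ writes and at most $n+E\le2n$ reads. We pad the segment to length $3n$ with further reads.

Run the segment from $\omega_i$, with $i$ uniformly random. In each phase, choose one of its $k_s$ reads uniformly, and call the state just before that read *snapshot $s$*.

*Step 3: a structure for one query distribution.* If the run takes more than $Kn\tau$ steps, we output a structure that gives up on every query. Otherwise we store four items.

1. The index $i$.
2. The time and the regular memory of every snapshot. This takes $O(En^\alpha)=O(n)$ words.
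3. For every write-once word changed during the run, the times of its changes and its contents after each change.
4. For every $a$, the least $s$ with $(a,s)\in X$, if any, and the largest key of $X$ whose first coordinate is less than $a$, if any.

The lists in item 3 have total length at most $Kn\tau$. Each list has length at most $w$, because every change sets a wit. We locate a list by perfect hashing and search it with a fusion tree. Hence the contents of any write-once word at any snapshot can be found in $O(1)$ probes. If the word has not changed by that time, its contents are those in $\omega_i$. The structure has $O(n\tau)$ words.

Consider a query $(a,s)$. If $X$ has no key $(a,s')$ with $s'\le s$, item 4 reveals this and gives the answer. Otherwise we execute $\mathrm{read}(a)$ from snapshot $s$ with fresh coins, keeping its changes to memory in private storage. We give up if the read is slow. If it finishes, it returns the largest $s'\le s$ with $(a,s')\in X$, and $(a,s')$ is the predecessor. A query thus makes $O(\tau)$ probes and never gives a wrong answer.

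The read that follows snapshot $s$ in the segment has an address drawn from $\mu(\cdot\mid s)$, independently of the snapshot. So a new read with this distribution is slow with probability

$$\frac1{k_s}\,\mathbb E[\text{number of slow reads in phase }s].$$

We weight these probabilities by $\mu(s)\le k_s/n$, sum over $s$, and add the probability that the run is too long. By (7) and (8), a query from $\mu$ is abandoned with probability at most $13/K<1/6$, on average over the construction. Hence some fixed structure achieves this bound for $\mu$.

*Step 4: a structure for all queries.* For a fixed $X$ there are finitely many structures of the above size, and at most $n^2$ queries. Step 3 applies to every $\mu$. By the minimax theorem, there is a distribution on structures for $X$, none of which ever gives a wrong answer, under which each query is abandoned with probability at most $1/6$.

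Draw $O(\log n)$ structures from this distribution. By Hoeffding's inequality and a union bound, there is an outcome in which every query has average failure probability at most $1/3$. We store these structures side by side, and the query algorithm picks one at random. It makes $O(\tau)$ probes to a structure of $O(n\log^2n)$ words. Lemma 2 now gives $\tau=\Omega(\log\log n)$. ∎

The second bound treats an arbitrary simulator as a position modulation code. Whatever a read learns about recent writes, it learns from the positions of newly set wits among the wits that it inspects.

**Theorem 3:** Fix $0<\alpha<1$ and let $n$ be sufficiently large. For every simulator with at most $n^\alpha$ regular words and slowdown $\tau$, there is a sequence of $T$ accesses on which the expected number of wits set is at least

$$\frac{Tw}{16\log(32\tau)}. \tag{9}$$

**Proof:** Use $G=\lfloor T/(2n)\rfloor\ge T/(4n)$ rounds, followed by arbitrary reads to reach length $T$. A round writes independent uniform words to all $n$ addresses and then reads all of them. Let $S$ be the expected total number of wits set. We regard each access as having its own sequence of coins.

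Fix a round, and let $x$ denote its $nw$ bits of data. Let $Y$ consist of all the coins and the data of the earlier rounds. Then $Y$ is independent of $x$ and determines the state at the start of the round. Let $\rho$ be the regular memory after the round's writes.

List the distinct write-once words accessed by the round's reads, in order of first access. For each, take the XOR of its contents at the start of the round and its contents after the writes. Concatenate the results into a string $v$. The number of ones in $v$ is at most $J$, the number of wits set by the round's writes. The length of $v$ is at most $wP$, where $P$ is the number of steps taken by the reads.

Given $Y$, $\rho$ and $v$, we can replay the reads, consuming $w$ bits of $v$ whenever a new write-once word is accessed. This recovers $x$, so

$$nw\le n^\alpha w+H(v\mid Y,\rho). \tag{10}$$

The replay also determines where $v$ ends. For fixed $Y$ and $\rho$, the possible strings $v$ are therefore prefix-free. For $0<\theta\le1/2$, give each string the weight $\theta^{\#\text{ones}}(1-\theta)^{\#\text{zeros}}$. These weights sum to at most 1. Gibbs' inequality and the bound $-\log(1-\theta)\le2\theta$ give

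$$H(v\mid Y,\rho)\le\mathbb E[J]\log(1/\theta)+2\theta w\,\mathbb E[P]. \tag{11}$$

Now sum (10) and (11) over the rounds. A wit is set at most once, the expected total time is at most $\tau T$, and $n^\alpha\le n/2$. Hence

$$\frac{Tw}{8}\le S\log(1/\theta)+2\theta w\tau T. \tag{12}$$

With $\theta=1/(32\tau)$, this shows that $S$ is at least (9). Some fixed choice of the data attains the average. ∎

## V. PERFORMANCE COMPARISON

Table I compares the results with the general simulation of [8]. Each bound on wits in the last row is attained by Corollary 1 and matched by Theorem 3.

TABLE I
ON-LINE SIMULATION OF $n$ WORDS OF $\Theta(\log n)$ BITS

| Order of slowdown | $o(\log\log n)$ | $\log\log n$ | $\log n/\log\log n$ | $2^{\sqrt{\log n}}$ | $n^\varepsilon$ |
|---|---|---|---|---|---|
| Reached in [8] | no | no | yes | yes | yes |
| Wits set per access (this paper) | impossible | $\Theta\!\left(\frac{\log n}{\log\log\log n}\right)$ | $\Theta\!\left(\frac{\log n}{\log\log n}\right)$ | $\Theta(\sqrt{\log n})$ | $\Theta(1)$ |

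The slowdown falls from $O(\log n/\log\log n)$ to $O(\log\log n)$. By Theorem 2, enlarging the regular memory from $O(1)$ words to $n^\alpha$ words brings no further asymptotic gain.

A method that stores every written word verbatim occupies $w$ fresh wits per write. For $T\ge nw\tau$, position modulation reduces the memory by a factor of order $\log\tau$. Theorem 3 refines the linear space bound of [8] by showing how the cost depends on the time allowed. A constant number of wits per access is possible exactly when the slowdown is allowed to be $n^{\Omega(1)}$.

The results have three limits. The time bound for writes is amortized. The deterministic simulator sets the optimal number of wits but spreads them over a polynomial address range, and our way of packing them into a memory of optimal size uses randomization. Finally, the lower bounds concern simulators that serve arbitrary accesses on-line. They do not prevent a particular algorithm from being redesigned to run faster, as was done for several algorithms in [8].

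## VI. CONCLUSION

We determined the cost of simulating a random access memory on-line on a write-once memory. The optimal slowdown is $\Theta(\log\log n)$. At slowdown $O(\tau)$, for $\log\log n\le\tau\le n$, the optimal number of wits set per access is $\Theta(\log n/\log\tau)$. One simulation attains both bounds. It stores words by position modulation, and it finds them through an index whose entries are each written once.

It remains open whether a deterministic simulator can combine slowdown $O(\log\log n)$ with a write-once memory of optimal size.
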